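\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\tr}{\operatorname{tr}}

\title{Symmetries of the KMS simplex without an abelian grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta_\mu$ be the simplex of KMS states over an extremal quasi-invariant measure $\mu$ of an \'etale groupoid. Christensen proved that a compact abelian group acts freely and transitively on the extreme points of $\Delta_\mu$ if the groupoid has an abelian grading that is injective on the isotropy. We consider arbitrary second countable Hausdorff \'etale groupoids and show that this symmetry is present exactly when the isotropy is central in a measurable sense. For measurably nilpotent isotropy the extreme points form a tower in which every fibre has such a symmetry, and for finitely generated isotropy groups we give a formula for them. For measurably virtually nilpotent isotropy they are classified by the maximal invariant fields of ideals in the isotropy $C^*$-algebras. This hypothesis is also necessary when the isotropy groups are finitely generated and amenable. The classification applies in particular to all groupoids injectively graded by a countable virtually nilpotent group.
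\end{abstract}

\maketitle

\section{Introduction}

An \'etale groupoid $\G$ with a real valued homomorphism defines a $C^*$-dynamical system. By work of Renault and Neshveyev \cite{N}, a KMS state for this system consists of a quasi-invariant measure $\mu$ and an invariant field of traces on the isotropy groups. Once the measures are known, it remains to understand the set $\Delta_\mu$ of KMS states lying over an extremal measure $\mu$. Motivated by \cite{aHLRS}, Christensen solved this problem for groupoids with a continuous homomorphism into a discrete abelian group that is injective on every isotropy group: the dual of a subgroup acts freely and transitively on the extreme boundary $\partial\Delta_\mu$ \cite[Theorem 5.2]{C1}. He later extended this to weights \cite{C2}, under the same grading hypothesis. Neshveyev's description has been carried over to more general settings in \cite{AS} and \cite{N2}.

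In this article no grading is assumed. We use instead the conjugation action of $\G$ on its isotropy, which gives measure theoretic notions of central, nilpotent, virtually nilpotent and FC-hypercentral isotropy. Our first main result, Theorem \ref{tsym}, says that the conclusion of Christensen's theorem holds \emph{if and only if} the isotropy is central in this sense. It also says that for nilpotent isotropy of class $n$ the space $\partial\Delta_\mu$ is a tower of height $n$, with a compact abelian group acting freely and transitively on each fibre. Christensen's theorem is contained in the case $n=1$. If the isotropy groups are moreover finitely generated, Theorem \ref{tformula} lists the extremal KMS states in terms of finite dimensional representations of subgroups.

Our second main result, Theorem \ref{tmain}, identifies the object that replaces the dual group as a parameter space. When the isotropy is virtually nilpotent in our sense, $\partial\Delta_\mu$ is in bijection with the maximal invariant fields of ideals in the $C^*$-algebras of the isotropy groups. For each pair $(\G,\mu)$ with finitely generated amenable isotropy groups the converse holds as well. For general amenable isotropy groups we prove that all extremal KMS states give maximal fields if and only if the isotropy is FC-hypercentral. We do not characterise injectivity in that generality; Example \ref{exlast} shows that it can be lost in an extension of index two.

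When the unit space is a point the KMS states are the traces of a group, and these statements have classical predecessors. Howe \cite{H} and Kaniuth \cite{K} classified the extremal traces of groups of polynomial growth, and Carey and Moran \cite{CM} studied general nilpotent groups; see \cite[Section 11.D]{BH}. The relation between maximal ideals and FC-hypercentrality is due to Moore and Rosenberg \cite{MR} and Echterhoff \cite{E}, and it appears for groupoids in \cite{CN}. Results on groups cannot be applied fibre by fibre, because the traces that an extremal KMS state induces on the isotropy groups are usually not extremal. Nor can we average over $\G$, which need not be amenable or preserve $\mu$. We obtain invariant objects by minimising Hilbert norms in each fibre. Other borrowed ideas are credited where they are used.

\section{Notation and setting}

\subsection{KMS states and Neshveyev's theorem.}
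Let $\G$ be a locally compact second countable Hausdorff \'etale groupoid with range and source maps $r,s$. Its unit space $X$ need not be compact. Fix a continuous homomorphism $c:\G\to\mathbb R$ and $\beta\neq0$. By a KMS state we mean a $\beta$-KMS state on $C^*(\G)$ for the one-parameter group given by $\alpha^c_t(f)=e^{itc}f$ on $C_c(\G)$. Its restriction to $C_0(X)$ is a probability measure $\mu$ that is \emph{$e^{-\beta c}$-quasi-invariant}:
$$
\mu(s(U))=\int_{r(U)}e^{\beta c(r|_U^{-1}(x))}\,d\mu(x)\qquad\text{for every open bisection }U .
$$
Let $\Delta_\mu$ be the set of KMS states restricting to $\mu$. We write $\partial K$ for the set of extreme points of a convex set $K$.

Let $I=\{g\in\G\mid r(g)=s(g)\}$, let $I_x$ be the isotropy group at $x$, and put $W_x=W\cap I_x$ for $W\subseteq I$. A subset of $I$, or a function on it, is \emph{invariant} if it is preserved by the conjugations $I_{s(h)}\ni g\mapsto hgh^{-1}$, $h\in\G$. If this is only required for $h$ in a subgroupoid $\HH$, we say \emph{$\HH$-invariant}. Neshveyev's theorem \cite[Theorem 1.3]{N} states that, for an $e^{-\beta c}$-quasi-invariant probability measure $\mu$, the formula
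\begin{equation}\label{eN}
\omega(f)=\int_X\sum_{g\in I_x}f(g)\varphi(g)\,d\mu(x),\qquad f\in C_c(\G),
\end{equation}
gives a bijection between $\Delta_\mu$ and the invariant Borel functions $\varphi:I\to\C$ that are normalised and positive definite on each $I_x$. Here $\mu$-null sets of fibres are disregarded.

By \eqref{eN} a convex decomposition of $\mu$ gives one of $\omega$. Hence the extremal KMS states are the points of the sets $\partial\Delta_\mu$ with $\mu$ extremal, cf. \cite[Lemma 4.1]{C1}. \emph{We fix an extremal $\mu$ throughout.} It is ergodic, because its restriction to an invariant Borel set is again $e^{-\beta c}$-quasi-invariant.

Apart from \eqref{eN} we only use that $\G$ is a standard Borel groupoid covered by countably many Borel bisections, that saturations of null sets are null, and that $\mu$ is ergodic. Our arguments therefore apply to ergodic Borel subgroupoids too. Invariant null subsets of $X$ will be discarded without comment.

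\subsection{Normal subbundles and their traces.}
A \emph{normal subbundle} is an invariant Borel set $L\subseteq I$ whose fibres are subgroups. The smallest one is $X$. We give $L$ the measure $W\mapsto\int|W_x|\,d\mu(x)$, and we choose Borel maps $g_n:X\to L$ with $L_x=\{g_n(x)\mid n\in\mathbb N\}$.

Let $T(L)$ be the set of invariant Borel functions $\varphi$ on $L$ whose restrictions $\varphi_x$ to the groups $L_x$ are normalised and positive definite. It is a metrizable weak$^*$ compact convex subset of $L^\infty(L)$. Formula \eqref{eN} is an affine homeomorphism, and we use it to identify $\Delta_\mu$ with $T(I)$.

For $\varphi\in T(L)$ each $\varphi_x$ is a trace on $C^*(L_x)$. Let $\pi_x$ be its GNS representation and put
$$
u_g=\pi_x(g),\qquad \A_x=\pi_x(C^*(L_x)),\qquad M_x=\A_x''.
$$
We also write $\varphi_x$ for the faithful normal trace on $M_x$, and $\|\cdot\|_2$ for its Hilbert norm. Each $h\in\G$ defines a trace preserving isomorphism $\theta_h:M_{s(h)}\to M_{r(h)}$ with $\theta_h(u_g)=u_{hgh^{-1}}$. A \emph{section} is an element of $\int^\oplus M_x\,d\mu(x)$, that is, a bounded family $t_x\in M_x$ for which $g\mapsto\varphi_{s(g)}(t_{s(g)}u_g)$ is measurable. It is \emph{invariant} if $\theta_h(t_{s(h)})=t_{r(h)}$ for all $h\in\G$, and $\HH$-invariant sections are defined likewise. If $L'\subseteq L$ is a normal subbundle, we identify the algebras of $\varphi|_{L'}$ with the subalgebras of $M_x$ generated by the $u_g$, $g\in L'_x$.

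\subsection{Fields of ideals.}\label{sideals}
A \emph{test element} is a finite sum $b_x=\sum_n z_ng_n(x)\in\C[L_x]$ with $z_n\in\mathbb Q+i\mathbb Q$. A \emph{field of ideals} over $L$ is a conjugation invariant family $J$ of proper closed ideals $J_x\subset C^*(L_x)$ such that $x\mapsto\|b_x+J_x\|$ is measurable for all test elements. These fields are ordered by inclusion almost everywhere. For $L'\subseteq L$ the ideals $J_x\cap C^*(L'_x)$ form a field $J|_{L'}$.

Each $\varphi\in T(L)$ defines a field $J(\varphi)_x=\ker\pi_x$, since $\|\pi_x(b)\|=\lim_k\varphi_x((b^*b)^k)^{1/2k}$. We say that $\varphi$ \emph{annihilates} $J$ if $J\subseteq J(\varphi)$, or equivalently if
\begin{equation}\label{eann}
|\varphi_x(b_x)|\le\|b_x+J_x\|\qquad\text{for all test elements }b .
\end{equation}
The elements annihilating $J$ form a closed, possibly empty, face of $T(L)$.

Let $S_x(J)$ be the set of states on $C^*(L_x)$ that vanish on $J_x$, embedded in $\C^{\mathbb N}$ by $\psi\mapsto(\psi(g_n(x)))_n$. By \eqref{eann} the set $\{(x,\psi)\mid\psi\in S_x(J)\}$ is Borel. Projections of Borel sets are measurable, so the fibrewise supremum or infimum of a Borel function over a Borel set is measurable. In particular, for two fields $J,J'$ the function
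$$
\|b_x+J_x+J'_x\|^2=\sup\{\psi(b_x^*b_x)\mid\psi\in S_x(J)\cap S_x(J')\}
$$
is measurable. By ergodicity, either $J+J'$ is a field of ideals or $J_x+J_x'=C^*(L_x)$ almost everywhere.

\subsection{Central series of the isotropy.}
Let $L'$ be a normal subbundle. An \emph{$L'$-coset} is a Borel set $W\subseteq I$ such that each non-empty $W_x$ is a coset of $L'_x$. A \emph{finite class over $L'$} is an invariant Borel set $W\subseteq I$ such that each $W_x$ is a non-empty finite union of cosets of $L'_x$. The number of these cosets is constant by ergodicity.

\begin{defn}\label{dstep}
An inclusion $L'\subseteq L$ of normal subbundles is
\begin{itemize}
\item \emph{central} if $L$ is a countable union of invariant $L'$-cosets;
\item \emph{virtually central} if there is a Borel homomorphism $\kappa$ from $\G$ to a finite group, with kernel $\HH\supseteq L$, such that $L$ is a countable union of $\HH$-invariant $L'$-cosets;
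\item \emph{finite} if $L'_x$ has finite index in $L_x$ for all $x$;
\item \emph{elementary} if it is virtually central or finite.
\end{itemize}
An \emph{elementary chain} of length $\eta$, a countable ordinal, is a family $(L^\gamma)_{\gamma\le\eta}$ of normal subbundles with $L^0=X$, with all inclusions $L^\gamma\subseteq L^{\gamma+1}$ elementary, and with unions at limit ordinals.
\end{defn}

\begin{defn}\label{dnil}
The isotropy is \emph{$\mu$-central} if $X\subseteq I$ is central, and \emph{$\mu$-nilpotent} if there are central inclusions $X=L^0\subseteq\dots\subseteq L^n=I$. It is \emph{virtually $\mu$-nilpotent} if an elementary chain of finite length ends in $I$, and \emph{$\mu$-FC-hypercentral} if some elementary chain ends in $I$.
\end{defn}

For a group these are the usual notions. In general they depend on the action of $\G$ and not only on the groups $I_x$; see Section \ref{sgraded}.

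Suppose that $L'\subseteq L$ is central. By ergodicity a non-null invariant $L'$-coset meets almost every fibre, and two of them are either equal or disjoint. Those contained in $L$ therefore form a countable group $A$ under fibrewise multiplication. We obtain an invariant Borel map $d:L\to A$ that induces isomorphisms $L_x/L'_x\cong A$, and invariance forces $A$ to be abelian. We call $d$ the \emph{degree map}.

\begin{lemma}\label{lclasses}
\begin{enumerate}
\item If $L'\subseteq L$ is elementary, then $L$ is a countable union of finite classes over $L'$.
\item If some finite class over $L'$ is not contained in $L'$, then there is an elementary inclusion $L'\subsetneq L''$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the finite case $L$ is itself a finite class. In the virtually central case let $W$ be an $\HH$-invariant $L'$-coset. For $h\in r^{-1}(x)$ the set $hW_{s(h)}h^{-1}$ depends only on $\kappa(h)$. So the invariant set generated by $W$ is null or a finite class.

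(2) Split the finite class into $L'$-cosets $W^1,\dots,W^m$ that meet every fibre. Define $\kappa:\G\to\operatorname{Sym}(m)$ by $hW^i_{s(h)}h^{-1}=W^{\kappa(h)i}_{r(h)}$, and put $\HH=\ker\kappa\supseteq L'$. Let $L$ be the normal subbundle generated by the class. The words in the $W^i$ and their inverses are $\HH$-invariant $L'$-cosets covering $L$. Hence $L'\subseteq L\cap\HH$ is virtually central. If this inclusion is an equality, then $L'\subsetneq L$ is finite.
\end{proof}

\section{Invariant sections and extremal KMS states}

This section contains the three facts about invariant sections that the later arguments use.

\begin{lemma}\label{lext}
Let $L'\subseteq L$ be normal subbundles.
\begin{enumerate}
\item $T(L)$ is a simplex.
\item $\varphi\in T(L)$ is extremal if and only if all its invariant sections are constant scalars.
\item Restriction maps $\partial T(L)$ onto $\partial T(L')$.
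\end{enumerate}
\end{lemma}

\begin{proof}
An invariant section is central, since $\theta_g=\operatorname{Ad}u_g$ for $g\in L$. So the invariant sections form an abelian von Neumann algebra $Q$. For $t\in Q_+$ the function $x\mapsto\varphi_x(t_x)$ is constant by ergodicity, and thus $\varphi(t\,\cdot)$ lies in the cone $\mathbb R_+T(L)$. Conversely, if $\psi$ lies in this cone and is dominated by $C\varphi$, then $\psi_x=\varphi_x(t_x\,\cdot)$ for a unique central $t_x\in M_x$ with $0\le t_x\le C$. By uniqueness $t\in Q_+$. The face of the cone generated by $\varphi$ is therefore isomorphic to $Q_+$. This proves (2). It also shows that the cone is a lattice, which is (1).

An invariant section for $\varphi|_{L'}$ is one for $\varphi$, so restriction preserves extremality. The extensions of a given $\tau\in\partial T(L')$ form a closed face of $T(L)$. It contains the extension by zero, and so it contains an extreme point.
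\end{proof}

\begin{lemma}\label{lfinite}
Let $\varphi\in\partial T(L)$, and let $\HH\supseteq L$ be the kernel of a Borel homomorphism $\kappa$ from $\G$ to a group of finite order $m$. Then the $\HH$-invariant sections are central and form an algebra of dimension at most $m$.
\end{lemma}

\begin{proof}
They are central because $L\subseteq\HH$, so they form an abelian von Neumann algebra $R$. For $p\in R$ put $\Sigma(p)_x=\sum_h\theta_h(p_{s(h)})$, where we choose one $h\in r^{-1}(x)$ for each value that $\kappa$ takes on $r^{-1}(x)$. The result does not depend on the choices. It is an invariant section, and hence a scalar. If $p$ is a non-zero projection then $\Sigma(p)\ge p$, so $\Sigma(p)\ge1$. As $\Sigma(1)\le m$, there are at most $m$ orthogonal non-zero projections in $R$.
\end{proof}

For $E\subseteq L_x$ let $\co(E)\subseteq M_x$ be the $\sigma$-weakly closed absolutely convex hull of $\{u_g\mid g\in E\}$.

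\begin{lemma}\label{lavg}
Let $\varphi\in T(L)$ and $\varepsilon>0$, and let $\HH\supseteq X$ be a Borel subgroupoid. Let the section $q$ and the Borel set $W\subseteq L$ be $\HH$-invariant, and put
$$
Y=\{x\in X\mid |\varphi_x(q_xu_g)|>\varepsilon\text{ for some }g\in W_x\}.
$$
There is an $\HH$-invariant section $t$ that vanishes outside $Y$ and satisfies $t_x\in\co(W_x)$ and $\varphi_x(q_xt_x)\ge\varepsilon$ for $x\in Y$.
\end{lemma}

\begin{proof}
For $x\in Y$ consider the countably many elements $zu_g$ with $g\in W_x$, $z\in\T$ and $z\varphi_x(q_xu_g)\in(\varepsilon,\infty)$. Their $\|\cdot\|_2$-closed convex hull $K_x$ is contained in $\co(W_x)$, and $\varphi_x(q_x\,\cdot)\ge\varepsilon$ on $K_x$. Let $t_x$ be the unique element of minimal $\|\cdot\|_2$-norm in $K_x$. For $h\in\HH$ the isometry $\theta_h$ maps $K_{s(h)}$ onto $K_{r(h)}$, so $t$ is $\HH$-invariant. To see that $t$ is measurable, enumerate the rational convex combinations of the elements $zu_g$ in a Borel way, and take the first one whose norm is within $1/n$ of the infimum. By the parallelogram law these converge to $t_x$.
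\end{proof}

\section{Symmetries of the KMS simplex}

We begin with a symmetry theorem for an arbitrary central inclusion.

\begin{prop}\label{pfibre}
Let $L'\subseteq L$ be central with degree map $d:L\to A$, and let $\tau\in\partial T(L')$ have von Neumann algebras $M'_x$. Let $B(\tau)$ be the set of $a\in A$ for which there is a measurable family of unitaries $w_g\in M'_{s(g)}$, $g\in d^{-1}(a)$, with
\begin{equation}\label{eB}
w_{lg}=u_lw_g,\qquad\theta_h(w_g)=w_{hgh^{-1}}\qquad(l\in L',\ h\in\G).
\end{equation}
Then $B(\tau)$ is a subgroup. Every element of $\Omega_\tau=\{\varphi\in\partial T(L)\mid\varphi|_{L'}=\tau\}$ vanishes outside $d^{-1}(B(\tau))$, and $(\xi,\varphi)\mapsto(\xi\circ d)\varphi$ is a free and transitive action of $\widehat{B(\tau)}$ on $\Omega_\tau$. Its orbit maps are homeomorphisms.
\end{prop}

\begin{proof}
By Lemma \ref{lext} we can pick $\varphi\in\Omega_\tau$. Let $E_x:M_x\to M'_x$ be the trace preserving conditional expectation, and fix $a\in A$. The element $u_g^*E_x(u_g)$ is the same for all $g\in L_x$ of degree $a$. It defines an invariant section, and hence is a constant $\lambda_a$. Thus $E_x(u_g)=\lambda_au_g$ and $\lambda_a\in\{0,1\}$.

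If $\lambda_a=1$, then $w_g=u_g$ satisfies \eqref{eB}. Conversely, if $w$ satisfies \eqref{eB}, then $w_g^*u_g$ defines an invariant section, so $u_g\in M'_x$. Hence $B(\tau)$ is the set of degrees in which $u_g\in M_x'$, and this is a subgroup. Since $\varphi(lg)=\tau_x(u_lE_x(u_g))$ for $l\in L'_x$, the function $\varphi$ vanishes on $d^{-1}(a)$ exactly when $a\notin B(\tau)$. Characters of $B(\tau)$ extend to $A$, and $\widehat A$ acts on $T(L)$ by affine homeomorphisms. So the action is well defined and free.

Let $\psi\in\Omega_\tau$ have GNS unitaries $v_g$, and regard $M_x'$ also as a subalgebra of the algebra they generate. For $a\in B(\tau)$ and $w_g=u_g\in M'_x$, the invariant section $w_g^*v_g$ is a constant $\xi(a)\in\T$. Both $w$ and $v$ are multiplicative on $d^{-1}(B(\tau))$, so $\xi$ is a character, and $\psi(g)=\xi(d(g))\tau_x(w_g)=\xi(d(g))\varphi(g)$ there. This proves transitivity. The orbit maps are continuous bijections from a compact space, hence homeomorphisms.
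\end{proof}

Let $\mathcal S_\mu$ be the group of invariant Borel functions $I\to\T$ that are multiplicative on the fibres, modulo null sets. It acts on $\Delta_\mu=T(I)$ by multiplication. This action includes the gauge action of $\widehat A$ coming from any continuous homomorphism of $\G$ into a discrete abelian group $A$.

\begin{thm}\label{tsym}
Let $\G$ be a locally compact second countable Hausdorff \'etale groupoid and $\mu$ an extremal $e^{-\beta c}$-quasi-invariant probability measure. Then $\Delta_\mu$ is a simplex, and the following hold.
\begin{enumerate}
\item $\mathcal S_\mu$ acts transitively on $\partial\Delta_\mu$ if and only if the isotropy is $\mu$-central. In that case let $d:I\to B$ be the degree map. Then $\mathcal S_\mu\cong\widehat B$, the action is free, and
$$
\widehat B\ni\xi\longmapsto\Big[f\mapsto\int_X\sum_{g\in I_x}f(g)\xi(d(g))\,d\mu(x)\Big]\in\partial\Delta_\mu
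$$
is a homeomorphism.
\item If $X=L^0\subseteq\dots\subseteq L^n=I$ are central inclusions, then restriction gives continuous surjections
$$
\partial\Delta_\mu=\partial T(L^n)\to\partial T(L^{n-1})\to\dots\to\partial T(L^0)=\{1\}.
$$
For $j<n$ and $\tau\in\partial T(L^j)$, the compact abelian group $\widehat{B(\tau)}$ acts freely and transitively on the fibre of $\partial T(L^{j+1})$ over $\tau$, and is homeomorphic to it.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion and (2) follow from Lemma \ref{lext} and Proposition \ref{pfibre}. For (1), note that $\mathcal S_\mu\subseteq\partial T(I)$, because $M_x=\C$ for these functions. If the isotropy is $\mu$-central, we apply Proposition \ref{pfibre} with $L'=X$. Here $w_g=1$ solves \eqref{eB} in every degree, so $\partial T(I)=\{\xi\circ d\mid\xi\in\widehat B\}=\mathcal S_\mu$.

Assume conversely that the action is transitive, so that $\partial T(I)=\mathcal S_\mu$. The indicator function $1_X\in T(I)$ is the barycenter of a unique probability measure $m$ on $\mathcal S_\mu$. As $1_X$ is fixed by $\mathcal S_\mu$, the measure $m$ is translation invariant. On unimodular functions the weak$^*$ topology is that of convergence in measure, so the topology of $\mathcal S_\mu$ comes from a complete, separable, translation invariant metric. All balls of a given radius have the same measure, which is positive by separability. Hence $\mathcal S_\mu$ is totally bounded. It is thus a compact abelian group with Haar measure $m$ and countable dual $B$.

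This group acts strongly continuously on $L^2(I)$ by multiplication. Its spectral projections $\int\overline{b(\xi)}\,\xi\,dm(\xi)$, $b\in B$, lie in $L^\infty(I)$. They are therefore the indicator functions of the level sets of a Borel map $d:I\to B$, and $\xi(g)=d(g)(\xi)$ almost everywhere for each $\xi$. Applying this to a countable dense set of $\xi$ shows that $d$ is invariant and multiplicative on the fibres. Its kernel is $X$, because $\int\xi\,dm(\xi)=1_X$. So the level sets of $d$ are invariant $X$-cosets, and they cover $I$.
\end{proof}

\begin{obs}
If $\Phi:\G\to A$ is an abelian grading as in \cite{C1}, the sets $I\cap\Phi^{-1}(a)$ are invariant $X$-cosets. Then $B=\Phi(I_x)$ almost everywhere, and (1) gives Theorem 5.2 of \cite{C1}. If $\Phi$ is not injective on the isotropy groups, Proposition \ref{pfibre} still applies to $I\cap\ker\Phi\subseteq I$. Its transitivity statement is in the spirit of the extension theorem for KMS states in \cite{AHKT}.
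\end{obs}

For finitely generated isotropy groups we can describe the top of the tower directly. A \emph{finite pair} $(H,\tau)$ consists of a normal subbundle $H$ and a $\tau\in\partial T(H)$ whose GNS representations $\pi_x$ are finite dimensional. Finite pairs are ordered by extension.

For such a pair $\tau_x=\tr\circ\pi_x$, where $\tr$ is the normalised matrix trace. Indeed, for an orthonormal basis $(e_k)$ of $M_x$, the element $\sum_ke_ke_k^*$ defines an invariant section and is therefore a scalar. It equals $n/\delta$ on a summand $M_n(\C)$ whose minimal projections have trace $\delta$. So $\delta$ is proportional to $n$, which is the multiplicity of that summand in $\pi_x$.

\begin{thm}\label{tformula}
Assume that the isotropy is $\mu$-nilpotent and that almost every $I_x$ is finitely generated. Then
$$
\omega_{H,\tau}(f)=\int_X\sum_{g\in H_x}f(g)\tr(\pi_x(g))\,d\mu(x),\qquad f\in C_c(\G),
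$$
defines a bijection from the maximal finite pairs $(H,\tau)$ onto $\partial\Delta_\mu$.
\end{thm}

\begin{proof}
We use three standard facts on finitely generated nilpotent groups. Ascending chains of subgroups stabilise, the torsion elements form a finite normal subgroup, and roots are unique when the group is torsion free. The use of Bessel's inequality below is familiar from the theory of group characters, cf. \cite{H,CM}.

Let $\varphi\in\partial T(I)$. Consider the normal subbundles $H$ for which $D_x=\operatorname{span}\{u_g\mid g\in H_x\}$ is finite dimensional. The product of two of them is again one. By ergodicity a strict inclusion of normal subbundles is strict in almost every fibre, so there is a largest such $H$. The groups $I_x/H_x$ are then torsion free. We claim that $\varphi$ vanishes outside $H$.

Let $X=Z^0\subseteq\dots\subseteq Z^n=I$ be central inclusions. Let $L^j$ be the normal subbundle of elements with a positive power in $Z^jH$. Then $L^0=H$, $L^n=I$, and $I_x/L^j_x$ is torsion free. If $W\subseteq Z^{j+1}$ is an invariant $Z^j$-coset and $k\ge1$, then $\{g\mid g^k\in WL^j\}$ is an invariant $L^j$-coset, by uniqueness of roots. The union of these sets is $L^{j+1}$. So $L^j\subseteq L^{j+1}$ is central, with a degree map $d_j$ onto a torsion free abelian group $A_j$. Make each $A_j$ a totally ordered group, and call $g\in L^{j+1}\setminus L^j$ positive if $d_j(g)>0$. Write $gH_x<g'H_x$ if $g^{-1}g'$ is positive. This is an invariant Borel family of total orders on the groups $I_x/H_x$.

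Assume that $\varphi$ vanishes on $L^j\setminus H$ but not on $W=d_j^{-1}(a)$, where $a\neq0$. The subspaces $u_gD_x$ belonging to distinct cosets $gH_x\subseteq W_x$ are mutually orthogonal. The projection of $1$ onto $u_gD_x$ has length $\|E_x(u_g)\|_2$, where $E_x$ is the trace preserving conditional expectation onto $D_x$. These lengths are square summable, and by ergodicity they are not all zero for almost every $x$. Their maximum is thus attained on finitely many cosets. Let $C_x$ be the largest of these in the total order. Then $C$ is an invariant $H$-coset, and $u_g^*E_x(u_g)$ with $g\in C_x$ is a non-zero invariant section. It is a scalar, so $u_g\in D_x$. The normal subbundle generated by $H$ and $C$ therefore also spans $D_x$, which contradicts the choice of $H$. The claim follows by induction on $j$.

The finite pair $(H,\varphi|_H)$ is maximal. Otherwise let $(H',\tau')$ be a proper extension, and let $j$ be least such that $H''=H'\cap L^{j+1}$ differs from $H$. Then $H\subseteq H''$ is central. By Proposition \ref{pfibre}, $\varphi|_{H''}$ is $\tau'|_{H''}$ multiplied by a character. Its GNS representations are thus finite dimensional, again contradicting the choice of $H$.

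Conversely, let $(H_0,\tau)$ be a maximal finite pair, and extend $\tau$ to some $\varphi\in\partial T(I)$. The pair $(H,\varphi|_H)$ constructed above extends $(H_0,\tau)$, so the two are equal. Hence $\varphi$ is the extension of $\tau$ by zero, and the pair is recovered from $\varphi$.
\end{proof}

\section{Extremal KMS states and maximal ideals}

In Theorem \ref{tsym}(1) the space $\widehat B$ is the maximal ideal space of $C^*(B)$. We now determine how far this way of reading the theorem extends. We first construct KMS states from ideals.

\begin{prop}\label{pexist}
Let $J$ be a field of ideals over $L$.
\begin{enumerate}
\item If $L'\subseteq L$ is elementary, then every $\tau\in T(L')$ annihilating $J|_{L'}$ extends to an element of $T(L)$ annihilating $J$.
\item If an elementary chain ends in $L$, then some element of $\partial T(L)$ annihilates $J$.
\end{enumerate}
\end{prop}

\begin{proof}
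(1) Let $K_x$ be the set of $\psi\in S_x(J)$ that extend $\tau_x$. It is compact and convex, and it is non-empty by the Hahn--Banach theorem. Let $C$ be a coset of $L'_x$ in $L_x$. For $b\in\operatorname{span}C$ we have $b^*b\in\C[L_x']$, so $|\psi(b)|^2\le\tau_x(b^*b)$ for $\psi\in K_x$. Hence
$$
\|\psi\|_C=\sup\{|\psi(b)|\mid b\in\operatorname{span}C,\ \tau_x(b^*b)<1\}\le1 .
$$
This is the norm of $\psi|_C$ in the dual of a Hilbert space, and it is lower semicontinuous in $\psi$. By Lemma \ref{lclasses} we can cover $L$ by finite classes $W^n$, with $m_n$ cosets in each fibre. Put
$$
\mathcal E_x(\psi)=\sum_n\frac1{2^nm_n}\sum_{C\subseteq W^n_x}\|\psi\|_C^2 .
$$
This function is bounded, lower semicontinuous and strictly convex on $K_x$, so it has a unique minimiser $\varphi_x$. Conjugation by $h\in\G$ carries $(K_{s(h)},\mathcal E_{s(h)})$ to $(K_{r(h)},\mathcal E_{r(h)})$, and so $\varphi$ is invariant. The function $(x,\psi)\mapsto\mathcal E_x(\psi)$ is Borel. By Section \ref{sideals} its fibrewise minimum is measurable, and hence Borel off a null set. There $x\mapsto\varphi_x$ has a Borel graph and is therefore Borel. Thus $\varphi\in T(L)$ is the desired extension.

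(2) Start with $1\in T(X)$ and apply (1) along the chain. At limit ordinals take the common extension, which still satisfies \eqref{eann}. The closed face annihilating $J$ is then non-empty, so it has an extreme point.
\end{proof}

\begin{prop}\label{pmax}
If an elementary chain ends in $L$, then $J(\varphi)$ is a maximal field of ideals for every $\varphi\in\partial T(L)$.
\end{prop}

\begin{proof}
We use induction on the length of the chain, for all ergodic Borel groupoids at once. Let $J\supseteq J(\varphi)$ be a field of ideals. We must show that $\varphi$ annihilates $J$. Length zero is trivial, and the limit case follows from Lemma \ref{lext}(3) and \eqref{eann}. So let $L'\subseteq L$ be the last inclusion of the chain, and put $\tau=\varphi|_{L'}$. By induction $J|_{L'}=J(\tau)$.

The $\sigma$-weak closure of $\pi_x(J_x)$ is $z_xM_x$ for a central projection $z_x$. The ideal $J_x$ is generated by the elements $(b_x^*b_x-\|b_x+J_x\|^2)_+$, where $b$ runs through the test elements. So $z$ is measurable, and it is invariant. Hence $z=0$ or $z=1$, and it suffices to exclude $z=1$.

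\emph{Central inclusions.} By Proposition \ref{pexist}(1) the closed face of extensions of $\tau$ that annihilate $J$ is non-empty. By Proposition \ref{pfibre} its extreme points have the form $\xi\varphi:=(\xi\circ d)\varphi$ with $\xi\in\widehat A$. For such a $\xi$ we have $J(\varphi)\subseteq J\subseteq J(\xi\varphi)$. Multiplication by $\xi\circ d$ is induced by an automorphism of $C^*(L_x)$, so $J(\xi^k\varphi)\subseteq J(\xi^{k+1}\varphi)$ for all $k$. Thus $\xi^k\varphi$ annihilates $J$ for every $k\ge1$. A subsequence of $(\xi^k)$ converges to $1$ in the compact group $\widehat A$, and so $\varphi$ annihilates $J$.

\emph{Virtually central inclusions.} Let $\HH$ be as in Definition \ref{dstep}. Let $p^1,\dots,p^k$ be the minimal projections in the algebra of Lemma \ref{lfinite}, and put $Y^i=\{x\mid p^i_x\ne0\}$. By minimality $\HH|_{Y^i}$ is ergodic, and the normalisation $\varphi^i$ of $\varphi(p^i\,\cdot)$ is extremal for this groupoid. Our chain restricts to an elementary chain for $\HH|_{Y^i}$ whose last inclusion is central. By the previous case $J(\varphi^i)$ is maximal for $\HH|_{Y^i}$. So on $Y^i$ either $J_x\subseteq J(\varphi^i)_x$ or $J_x+J(\varphi^i)_x=C^*(L_x)$. The product of the ideals $J(\varphi^i)_x$ with $x\in Y^i$ lies in $J(\varphi)_x\subseteq J_x$, and $J_x$ is proper. Hence the first alternative holds for some $i$. Then $p^iz=0$, so $z\ne1$.

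\emph{Finite inclusions.} We use the essential version of Maschke's theorem from the theory of crossed product rings \cite[Section 4]{P}, and include its proof. Suppose $z=1$ and fix $x$. Write $\A=\A_x$, $\A'=\pi_x(C^*(L'_x))$ and $K=\pi_x(J_x)$. Then $\A=\sum_{i=1}^m\A'u_i$, where the $u_i$ are the unitaries of a set of coset representatives. Let $U$ be a right $\A'$-submodule of $\A$ that is maximal subject to $U\cap K=0$. Then $K\oplus U$ is essential, meaning that it meets every non-zero right $\A'$-submodule non-trivially. So is the finite intersection $V=\bigcap_i(K\oplus U)u_i$, which is a right ideal of $\A$ containing $K$. Let $P:V\to K$ be the projection along $U$. Then
$$
\bar P(v)=\frac1m\sum_iP(vu_i^*)u_i
$$
is an $\A$-linear projection of $V$ onto $K$. If $\bar P(v)=0$, then $vK\subseteq K\cap\ker\bar P=0$, and so $v=0$ because $K$ is $\sigma$-weakly dense. Hence $K=V$ is essential and $K\cap\A'\ne0$. Since $J_x\supseteq\ker\pi_x$, this contradicts $J|_{L'}=J(\tau)$.
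\end{proof}

To recover $\varphi$ from $J(\varphi)$ we have to know that the sections of Lemma \ref{lavg} take values in the $C^*$-algebras $\A_x$. Call $\varphi\in T(L)$ \emph{tame} if $\co(L_x)\subseteq\A_x$ for almost all $x$. If $\varphi|_{L'}$ is tame and $g_1,\dots,g_m\in L_x$, then
\begin{equation}\label{etame}
\co\Big(\bigcup_{i=1}^m g_iL'_x\Big)\subseteq\sum_{i=1}^mu_{g_i}\co(L'_x)\subseteq\A_x ,
\end{equation}
because the middle set is $\sigma$-weakly compact and absolutely convex. The inclusion \eqref{ebias} in the next proof is an operator version of the observation of Bogdanov and Viola \cite{BV} that a biased polynomial phase is recovered by averaging its derivatives. A related step occurs in \cite{W}.

\begin{lemma}\label{ltame}
Let $L'\subseteq L$ be elementary and $\varphi\in\partial T(L)$. If $\varphi|_{L'}$ is tame, then so is $\varphi$.
\end{lemma}

\begin{proof}
The finite case is \eqref{etame}. In the virtually central case let $\mathcal W$ be a countable cover of $L$ by $\HH$-invariant $L'$-cosets, and let $R$ be the finite dimensional algebra of $\HH$-invariant sections.

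We first show that the subspace $R_0=\{t\in R\mid t_x\in\A_x\text{ a.e.}\}$ is all of $R$. If not, there is a non-zero $q\in R$ with $\int\varphi_x(q_xt_x)\,d\mu(x)=0$ for all $t\in R_0$. As $q\neq0$, the set $Y$ in Lemma \ref{lavg} has positive measure for some $W\in\mathcal W$ and some $\varepsilon>0$. The resulting section $t$ lies in $R_0$ by \eqref{etame}, and the integral is at least $\varepsilon\mu(Y)$. This is a contradiction.

Now let $p$ be a minimal projection in $R$. Apply Lemma \ref{lavg} with $q=p$, $W\in\mathcal W$ and a rational $\varepsilon$. Then $pt=\lambda p$ for a scalar $\lambda$, and $|\lambda|\ge\varepsilon$ unless $Y$ is null. For $x\in Y$ and $g\in W_x$ we have $t_x\in u_g\co(L'_x)$, and so
$$
\bar\lambda\,p_xu_g=p_xt_x^*u_g\in p_x\co(L'_x).
$$
The set $p_x\co(L'_x)$ is compact and absolutely convex. Letting $W$ and $\varepsilon$ vary, we find for almost every $x$ that
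\begin{equation}\label{ebias}
|\varphi_x(p_xv)|\,p_xv\in p_x\co(L'_x)\subseteq\A_x
\end{equation}
for all $v=u_g$ with $g\in L_x$. By continuity \eqref{ebias} holds for all $v$ in the $\sigma$-weak closure $K$ of $\{zu_g\mid z\in\T,\ g\in L_x\}$. Let $v\in K$ with $p_xv\neq0$, and choose $g\in L_x$ with $\varphi_x(p_xvu_g)\ne0$. Since $vu_g\in K$, \eqref{ebias} gives $p_xv\in\A_x$. Summing over $p$ shows that $K\subseteq\A_x$.

Finally, each $y\in\co(L_x)$ is the barycenter of a probability measure $m$ on $K$. Closed norm balls are $\sigma$-weakly closed and $\A_x$ is separable. So for every $\delta>0$ we can partition $K$ into countably many non-empty Borel sets $K_i$ of norm diameter at most $\delta$. If $v_i\in K_i$, then $\|y-\sum_im(K_i)v_i\|\le\delta$. Hence $y\in\A_x$.
\end{proof}

\begin{lemma}\label{lunique}
Let $L'\subseteq L$ be elementary, let $\varphi\in\partial T(L)$, and let $\psi\in T(L)$ annihilate $J(\varphi)$. If $\psi|_{L'}=\varphi|_{L'}$ and this restriction is tame, then $\psi=\varphi$.
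\end{lemma}

\begin{proof}
Put $\rho=(\varphi+\psi)/2$, and let $M^\rho_x$ and $\A^\rho_x$ be its algebras. As in Lemma \ref{lext}, $\varphi-\psi=\rho(q\,\cdot)$ for an invariant section $q$. Since $\varphi\le2\rho$, there are canonical normal surjections $M_x^\rho\to M_x$, and they take invariant sections to invariant sections. They are injective on $\A^\rho_x$, because $J(\rho)=J(\varphi)\cap J(\psi)=J(\varphi)$.

Suppose that $\psi\neq\varphi$. By Lemma \ref{lclasses} the two differ on a finite class $W\subseteq L$ over $L'$. Apply Lemma \ref{lavg} to $\rho$, $q$ and $W$, with $\HH=\G$ and a small $\varepsilon$. We get an invariant section $t$ with $(\varphi_x-\psi_x)(t_x)\ge\varepsilon$ on a set of positive measure. By \eqref{etame} we have $t_x\in\A_x^\rho$. The image of $t_x$ in $M_x$ is a scalar, since $\varphi$ is extremal. By injectivity $t_x$ is a scalar too, and so $(\varphi_x-\psi_x)(t_x)=0$. This is a contradiction.
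\end{proof}

Let $\mathcal M_\mu$ be the set of maximal fields of ideals over $I$. For $\omega\in\Delta_\mu$ given by \eqref{eN} we write $J(\omega)=J(\varphi)$.

\begin{thm}\label{tmain}
Let $\G$ be a locally compact second countable Hausdorff \'etale groupoid and $\mu$ an extremal $e^{-\beta c}$-quasi-invariant probability measure. Assume that almost every isotropy group is amenable.
\begin{enumerate}
\item $J(\omega)\in\mathcal M_\mu$ for all $\omega\in\partial\Delta_\mu$ if and only if the isotropy is $\mu$-FC-hypercentral. In that case the map $J:\partial\Delta_\mu\to\mathcal M_\mu$ is surjective.
\item If the isotropy is virtually $\mu$-nilpotent, then $J:\partial\Delta_\mu\to\mathcal M_\mu$ is a bijection. Moreover, each $\omega\in\partial\Delta_\mu$ is the only element of $\Delta_\mu$ that annihilates $J(\omega)$.
\item If almost every isotropy group is finitely generated, then $J$ is a bijection of $\partial\Delta_\mu$ onto $\mathcal M_\mu$ if and only if the isotropy is virtually $\mu$-nilpotent.
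\end{enumerate}
Amenability is only used for the ``only if'' statements.
\end{thm}

\begin{proof}
(1) If the isotropy is $\mu$-FC-hypercentral, Proposition \ref{pmax} shows that $J$ maps $\partial\Delta_\mu$ into $\mathcal M_\mu$. By Proposition \ref{pexist}(2) each maximal field is contained in, and so equal to, some $J(\omega)$ with $\omega$ extremal.

For the converse, build a strictly increasing elementary chain for as long as possible. The measure on $I$ is $\sigma$-finite, so the construction stops at a countable ordinal, in a normal subbundle $F$. By Lemma \ref{lclasses}(2) every finite class over $F$ is contained in $F$. We claim that $1_F\in T(I)$ is extremal; the argument is the usual one for infinite conjugacy classes, cf. \cite{BCDK}. Here $M_x$ is the group von Neumann algebra of $I_x/F_x$. The Fourier coefficients of an invariant section $t$ form an invariant function $\hat t$ on $I$ that is square summable on each $I_x/F_x$. So each set $\{|\hat t|\ge\varepsilon\}$ is null or a finite class over $F$. Hence $\hat t$ is supported in $F$, and $t$ is a constant scalar. This proves the claim.

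By amenability $J(1_F)$ is contained in the field $J(1)$ of augmentation ideals. If $J(1_F)$ is maximal, the two are equal. Then $u_g=1$ for all $g\in I$, which means that $F=I$.

(2) Let $X=L^0\subseteq\dots\subseteq L^n=I$ be an elementary chain, let $\varphi\in\partial T(I)$, and let $\psi\in T(I)$ annihilate $J(\varphi)$. Each $\varphi|_{L^j}$ is extremal by Lemma \ref{lext}, and tame by Lemma \ref{ltame} and induction. Moreover $\psi|_{L^j}$ annihilates $J(\varphi|_{L^j})=J(\varphi)|_{L^j}$. Lemma \ref{lunique} and induction now give $\psi=\varphi$. In particular $J$ is injective on $\partial\Delta_\mu$, and (1) gives the rest.

(3) One direction is (2). For the other, the proof of (1) gives a strictly increasing elementary chain that ends in $I$. By ergodicity it is strictly increasing in almost every fibre. By Lemma \ref{lclasses}(1) it shows that the group $I_x$ is FC-hypercentral. A finitely generated FC-hypercentral group is virtually nilpotent \cite{DM,Mc}, so its ascending chains of subgroups stabilise. The chain therefore has finite length.
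\end{proof}

\section{Groupoids graded by non-abelian groups}\label{sgraded}

We finish by returning to graded groupoids. Say that $\G$ is \emph{injectively graded} by a countable discrete group $\Gamma$ if there is a continuous homomorphism $\Phi:\G\to\Gamma$ that is injective on each $I_x$. Every transformation groupoid of $\Gamma$ is an example. The case of abelian $\Gamma$ is the setting of \cite{C1} and of Section 7 in \cite{C2}.

\begin{cor}
Let $\G$ be injectively graded by $\Gamma$, and let $\mu$ be extremal.
\begin{enumerate}
\item If $\Gamma$ is virtually nilpotent, then $J:\partial\Delta_\mu\to\mathcal M_\mu$ is a bijection.
\item If $\Gamma$ is nilpotent of class $n$, then $\partial\Delta_\mu$ is a tower of height $n$ as in Theorem \ref{tsym}(2). If $\Gamma$ is also finitely generated, its points are the states in Theorem \ref{tformula}.
\end{enumerate}
A finitely generated amenable group for which the conclusion of (1) holds for all $\G$ and $\mu$ is virtually nilpotent.
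\end{cor}

\begin{proof}
Let $\Gamma_0$ be a nilpotent normal subgroup of finite index with upper central series $(Z_j)$. Put $\HH=\Phi^{-1}(\Gamma_0)$ and $L^j=I\cap\Phi^{-1}(Z_j)$. Then $L^0=X$, and the sets $I\cap\Phi^{-1}(a)$, $a\in Z_{j+1}/Z_j$, are $\HH$-invariant $L^j$-cosets covering $L^{j+1}$. So $L^j\subseteq L^{j+1}$ is virtually central, and it is central if $\Gamma_0=\Gamma$. The inclusion $I\cap\HH\subseteq I$ is finite. Subgroups of finitely generated nilpotent groups are finitely generated, so (1) and (2) follow from our theorems. For the last statement take $\G=\Gamma$ and $c=0$, and use the proof of Theorem \ref{tmain}(3).
\end{proof}

\begin{example}
In the abelian case the group $B$ can be read off from the isotropy groups. The higher groups $B(\tau)$ depend on the spectral theory of $\mu$. Let $\Gamma=\Z^2\rtimes\Z$ be the Heisenberg group, where $\Z^2=\langle y,z\rangle$, $\Z=\langle t\rangle$, $z$ is central and $tyt^{-1}=yz$. Let $\Z^2$ act trivially on $X$, and let $t$ act by a homeomorphism $S$ without periodic points. The transformation groupoid has $I=X\times\Z^2$, and the inclusions $X\subseteq X\times\langle z\rangle\subseteq I$ are central. The first level of the tower is the circle of characters $z\mapsto\lambda$. In degree $n$, equation \eqref{eB} asks for a measurable $w:X\to\T$ with $\lambda^nw(Sx)=w(x)$. Thus
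$$
B(\lambda)=\{n\in\Z\mid\lambda^n\text{ is an eigenvalue of }S\text{ on }L^\infty(X,\mu)\}.
$$
There is a circle of extremal KMS states over $(\mu,\lambda)$ if $B(\lambda)\neq0$, and exactly one otherwise. Both cases occur when $S$ is an irrational rotation and $c=0$.

Keep this rotation, but let $t$ act on $\Z^2$ by a hyperbolic matrix. For a finite class $W$ over $X$, the function $v\mapsto\mu\{x\mid(x,v)\in W\}$ on $\Z^2$ is summable and constant on orbits, so it vanishes for $v\ne0$. Hence the isotropy is not $\mu$-FC-hypercentral, and the classification by $\mathcal M_\mu$ fails, although all isotropy groups are still $\Z^2$.
\end{example}

\begin{example}\label{exlast}
For infinite elementary chains, $J$ may or may not be injective. We use a standard product type construction, with $X$ a point. Let $P_n$ be the group of signed permutation matrices of size $2^{n+1}$, $n\geq1$, and let $w_n=\operatorname{diag}(-1,1,\dots,1)\in P_n$. Put $P=\bigoplus_nP_n$, and let $\Gamma\subseteq\prod_nP_n$ be generated by $P$ and $w=(w_n)$. Both groups are reached by chains of finite inclusions, and neither is virtually nilpotent. For $P$ the map $J$ is a bijection, because for extremal $\varphi$ the average over the finite conjugacy class of $g$ equals $\varphi(g)1$ modulo $J(\varphi)$.

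The group $P$ generates the factor $\bigotimes_n(M_{2^{n+1}}(\C),\tr)$. In this factor the products $w_1\cdots w_n$ converge in $\|\cdot\|_2$ to a self-adjoint unitary $v$ with $\tr(v)=\prod_n(1-2^{-n})\neq0$. Setting $\pi_\pm(w)=\pm v$ gives two different extremal traces $\varphi_\pm=\tr\circ\pi_\pm$ on $\Gamma$. With $e_n=(1-w_n)/2$, the states $\tr(e_n\pi_+(\cdot))/\tr(e_n)$ converge to $\varphi_-$. Hence $J(\varphi_+)\subseteq J(\varphi_-)$, and the two are equal by Theorem \ref{tmain}(1). So $J$ is not injective for $\Gamma$, although $[\Gamma:P]=2$.
\end{example}

\end{document}
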